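\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Nonlocal Double Phase Equations without Gap Conditions]{Regularity without Gap Conditions for Weak Solutions to Nonlocal Double Phase Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
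We prove that weak solutions to nonlocal double phase equations are locally bounded, H\"older continuous and self-improving, however far apart the exponents of the two phases are. The modulating coefficient need not be continuous or bounded. It has to satisfy a triangle inequality, which holds automatically for $a(x,y)=\alpha(x)+\alpha(y)$. Thus the gap conditions of the local theory disappear in its direct fractional counterpart. For composites of finitely many materials, the triangle inequality is also necessary for continuity to hold in all configurations. The H\"older theory extends to weights outside the Muckenhoupt classes and to merely measurable variable orders and exponents. The proofs use neither a Sobolev inequality nor a Gehring lemma.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the interior regularity of weak solutions to
\begin{equation}\label{eq:main}
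\cL u=f\qquad\text{in an open set }\Omega\subset\R^n,\quad n\ge2,
\end{equation}
where, with $J_p(z)=|z|^{p-2}z$, the nonlocal double phase operator is
\[
\cL u(x):=2\,\mathrm{p.v.}\!\int_{\R^n}\left(\frac{J_p(u(x)-u(y))}{|x-y|^{n+sp}}+a(x,y)\frac{J_q(u(x)-u(y))}{|x-y|^{n+tq}}\right)\mathrm dy .
\]
Here $1<p\le q<\infty$ and $s,t\in(0,1)$. No other relation between these four numbers will be imposed.

The local model for \eqref{eq:main} is Zhikov's functional
\begin{equation}\label{eq:local}
\int|\nabla u|^p+\alpha(x)|\nabla u|^q\dd x,\qquad\alpha\ge0 .
\end{equation}
Its theory is governed by \emph{gap conditions}, which bound $q-p$ in terms of the smoothness of $\alpha$. Colombo and Mingione \cite{CM1,CM2} established regularity under such conditions; for bounded minimizers and $\alpha\in C^{0,\sigma}$ the condition is $q\le p+\sigma$. Beyond this range smooth functions need not be dense in the energy space, and minimizers can be discontinuous \cite{Zh,ELM,FMM,BDS}. Recently the smoothness of $\alpha$ has been replaced by a condition of Muckenhoupt type \cite{ADKO}.

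The nonlocal theory has followed the same pattern. De Filippis and Palatucci \cite{DP} introduced $\cL$ and proved H\"older continuity of bounded viscosity solutions, for bounded $a$ and exponents with $tq\le sp$; see \cite{FZ1} for weak solutions. Scott and Mengesha \cite{SM} showed that bounded weak solutions gain differentiability and integrability when $a$ is bounded, $p\ge2$, $sp<n$ and $s(p-1)\le tq\le sp$. This extended the nonlocal self-improving property of Kuusi, Mingione and Sire \cite{KMS}, for which see also \cite{Sch,ABES,LS}. In \cite{SM} the bound $tq\le sp$ is interpreted as a form of $q\le p+\sigma$. Byun, Ok and Song \cite{BOS} obtained H\"older continuity of bounded solutions for $a\in C^{0,\sigma}$, $s\le t$ and $tq\le sp+\sigma$. Gradient regularity for Lipschitz $a$ and a small gap is proved in \cite{FZ2}, and nonlocal examples of the Lavrentiev gap are given in \cite{Ba}.

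We show that the analogy with the local theory breaks down for the most direct fractional version of \eqref{eq:local},
\begin{equation}\label{eq:model}
\iint\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}+\alpha(x)\frac{|u(x)-u(y)|^q}{|x-y|^{n+tq}}\dd y\dd x .
\end{equation}
By symmetry this energy corresponds to $a(x,y)=\frac12(\alpha(x)+\alpha(y))$. It requires no gap condition and no smoothness of $\alpha$.

Our assumptions are the following. The coefficient $a:\R^{2n}\to[0,\infty)$ is a Borel function with
\begin{equation}\label{A1}
a(x,y)=a(y,x),\qquad\int_B\int_{\R^n}\frac{a(x,y)}{(1+|y|)^{n+tq}}\dd y\dd x<\infty\quad\text{for every ball }B,\tag{A1}
\end{equation}
and for some $\Lambda\ge1$ it satisfies the triangle inequality
\begin{equation}\label{A2}
a(x,y)\le\Lambda\big(a(x,z)+a(z,y)\big)\qquad\text{for all }x,y,z\in\R^n.\tag{A2}
\end{equation}
For every function $\alpha\ge0$, both $\alpha(x)+\alpha(y)$ and $|\alpha(x)-\alpha(y)|$ satisfy \eqref{A2} with $\Lambda=1$. For bounded solutions we need only
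\begin{equation}\label{A3}
\tilde a(x,y):=a(x,y)+\min\{1,|x-y|\}^{(tq-sp)_+}\quad\text{satisfies \eqref{A2}},\tag{A2$'$}
\end{equation}
where $\tilde a=a+1$ if $tq\le sp$. We denote the energy density by
\[
P(x,y,u):=\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}+a(x,y)\frac{|u(x)-u(y)|^q}{|x-y|^{n+tq}} .
\]

\begin{definition}
Let $f\in L^1_{loc}(\Omega)$. A measurable $u:\R^n\to\R$ is a \emph{weak solution} to \eqref{eq:main} if $P(\cdot,\cdot,u)\in L^1(\Omega'\times\R^n)$ for every $\Omega'\Subset\Omega$ and, for all $\varphi\in C_c^\infty(\Omega)$,
\[
\iint_{\R^{2n}}\left(\frac{J_p(u(x)-u(y))}{|x-y|^{n+sp}}+a(x,y)\frac{J_q(u(x)-u(y))}{|x-y|^{n+tq}}\right)(\varphi(x)-\varphi(y))\dd y\dd x=\int f\varphi\dd x .
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1<p\le q<\infty$ and $s,t\in(0,1)$ be arbitrary, let $a$ satisfy \eqref{A1}--\eqref{A2}, and let $u$ be a weak solution to \eqref{eq:main}.
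\begin{enumerate}
\item[(i)] If $f\in L^\infty_{loc}(\Omega)$, then $u$ is locally bounded and $u\in C^{0,\gamma}_{loc}(\Omega)$, where $\gamma>0$ depends only on $n,p,q,s,t,\Lambda$.
\item[(ii)] Suppose that $u\in L^\infty_{loc}(\Omega)$ and $f\in L^{1+\delta_0}_{loc}(\Omega)$ for some $\delta_0>0$, as is the case in \textup{(i)}. Then there is $\eps_0>0$, depending only on $n,p,q,s,t,\Lambda,\delta_0$, such that
\[
|x-y|^{-\eps_0}P(x,y,u)\in L^1_{loc}(\Omega\times\Omega).
\]
In particular $u\in W^{s+\eps_1,p+\eps_1}_{loc}(\Omega)$ for some $\eps_1>0$. If also $a\in L^{1+\delta_0}_{loc}$, then $P(\cdot,\cdot,u)\in L^{1+\eps_2}_{loc}(\Omega\times\Omega)$ for some $\eps_2>0$.
\end{enumerate}
If $u\in L^\infty(\R^n)$, both statements hold with \eqref{A3} in place of \eqref{A2}; the exponents then depend also on $\|u\|_{L^\infty}$.
\end{theorem}

\begin{remark}
Condition \eqref{A3} holds for every bounded $a$ if $tq\le sp$, and for every bounded $a\in C^{0,\sigma}$ if $tq\le sp+\sigma$. So Theorem \ref{thm:main} contains the main theorem of \cite{SM} and, for globally bounded solutions, the H\"older continuity results of \cite{FZ1,BOS}. The gap conditions in these works are particular ways of ensuring a triangle inequality. For \eqref{eq:model}, the exponents $\gamma$ and $\eps_0$ depend neither on $\alpha$ nor on $u$. Our constants degenerate as $s$ or $t$ tends to $1$, as the local counterexamples lead one to expect.
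\end{remark}

Assumption \eqref{A2} says nothing about where the phases are located. For finitely many materials, it is exactly the condition under which their location does not matter.

\begin{theorem}\label{thm:iff}
Let $n\ge2$, and let $(d_{ij})_{i,j\in\mathcal I}$ be a finite symmetric matrix with nonnegative entries. The following are equivalent.
\begin{enumerate}
\item[(a)] There is $\Lambda$ such that $d_{ij}\le\Lambda(d_{ik}+d_{kj})$ for all $i,j,k$.
\item[(b)] For all $p,q,s,t$, all $\Omega$ and all Borel maps $\pi:\R^n\to\mathcal I$, every bounded weak solution to $\cL u=0$ with $a(x,y)=d_{\pi(x)\pi(y)}$ is continuous in $\Omega$.
\end{enumerate}
\end{theorem}

For instance, there is an indicator function $\alpha$ for which the geometric mean $a=\sqrt{\alpha(x)\alpha(y)}$ admits discontinuous solutions, whereas the arithmetic mean never does.

\subsection{Strategy of Proof}
The usual nonlocal De Giorgi method \cite{DKP,Co} combines a Caccioppoli inequality with a Sobolev inequality. Gap conditions enter when the two phases are compared in this step. We take the gain in the iteration from a different source. When the equation is tested with a truncation of $u$, a pair $(x,y)$ contributes with the unfavorable sign only if \emph{both} points lie in the level set. The triangle inequality bounds the kernel by a sum $m(x)+m(y)$, where $m$ is its average in one variable, and so the nearby unfavorable pairs are superlinear in the $m$-measure of the level set. The same weight $m$ measures the restoring force exerted by the rest of the ball. This force absorbs the distant unfavorable pairs, provided that we retain the information from all earlier steps of the iteration.

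The weight $m$ need not be doubling, so the exterior of a ball may dominate its interior. We therefore work only on balls at which a suitably normalized average of the kernel exceeds its values at all larger scales. Such balls occur at a positive proportion of the dyadic scales, which suffices for H\"older continuity. For the self-improvement, we weight the energy by the $\eps$-th power of the running maximum of these averages and sum by parts. Only the selected balls contribute, each with a factor $\eps$, and this allows us to absorb the errors.

Several ingredients have precedents. The restoring term was exploited by Caffarelli, Chan and Vasseur \cite{CCV} and by Cozzi \cite{Co}, and in nondivergence form by Silvestre \cite{Si}. A De Giorgi iteration that uses no coercivity estimate appears in the work of Giovagnoli, Jesus and Silvestre \cite{GJS} on the linearized fractional $p$-Laplacian. Scales adapted to the kernel are used by Kassmann and Mimica \cite{KM}. The summation argument is related to Widman's hole filling \cite{Wi}, and the example behind Theorem \ref{thm:iff} adapts Zhikov's idea \cite{Zh}.

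\subsection{Consequences and Generalizations}
Boundedness and continuity hold for a much larger class of equations. Let $\Phi(x,y,r,\tau)\in[0,\infty)$ be a Borel function of $x,y\in\R^n$, $r>0$ and $\tau\ge0$, symmetric in $x,y$, with $\Phi(\cdot,\cdot,1,1)\in L^1_{loc}(\R^{2n})$. We often omit $x,y$. Fix a ball $D$. We assume that for some $b\in(0,1]$ and $c_0>0$, and for all $\kappa\ge1$,
\begin{gather}
\kappa^p\Phi(r,\tau)\le\Phi(r,\kappa\tau)\le\kappa^q\Phi(r,\tau),\tag{$\Phi$1}\label{P1}\\
\Phi(\kappa r,\tau)\le\kappa^{-b}\Phi(r,\tau),\qquad\Phi(\kappa r,\kappa\tau)\ge\kappa^b\Phi(r,\tau),\tag{$\Phi$2}\label{P2}\\
\Phi(x,y,r,\tau)\le\Lambda\big(\Phi(x,z,r,\tau)+\Phi(z,y,r,\tau)\big),\tag{$\Phi$3}\label{P3}\\
\fint_B\fint_B\Phi(x,y,r,1)\dd y\dd x\ge c_0r^{-b}\quad\text{for every ball }B\subset D\text{ of radius }r.\tag{$\Phi$4}\label{P4}
\end{gather}
The double phase case is
\begin{equation}\label{eq:dp}
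\Phi(x,y,r,\tau)=\tau^pr^{-sp}+a(x,y)\tau^qr^{-tq},\qquad b=\min\{1,sp,tq,(1-s)p,(1-t)q\}.
\end{equation}
From now on we write
\[
h=|x-y|,\qquad\delta v=v(x)-v(y),\qquad\mathrm d\mu=h^{-n}\dd x\dd y,\qquad\Phi_v(x,y)=\Phi(x,y,h,|\delta v|).
\]
A function $v\in L^1(D)$ has \emph{finite energy} on $D$ if $\iint_{D\times D}\Phi_v\dd\mu<\infty$. A \emph{flux} of $v$ is a measurable antisymmetric function $F(x,y)$ that vanishes where $\delta v=0$ and satisfies
\[
\Lambda^{-1}\Phi_v\le F\,\delta v\le\Lambda\Phi_v\qquad\text{a.e. in }D\times D .
\]
We consider functions $u$ of finite energy that have a flux $F$ with
\begin{equation}\label{eq:reg}
\iint_{D\times D}F\,\delta\varphi\dd\mu=\int_Dg\varphi\dd x\qquad\text{for all }\varphi\in C_c^\infty(D),
\end{equation}
where $g\in L^1_{loc}(D)$. In applications $g$ includes the interaction with $\R^n\setminus D$. We measure it against the weight $w(x):=\fint_D\Phi(x,y,R,1)\dd y$, where $R$ is the radius of $D$. By \eqref{eq:tri} below, $w$ is bounded away from zero.

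\begin{theorem}\label{thm:gen}
Assume \eqref{P1}--\eqref{P4}, and let $u$ solve \eqref{eq:reg}.
\begin{enumerate}
\item[(i)] If $u\in L^q(D)$ and $(g\sgn u)_+/w\in L^\infty_{loc}(D)$, then $u\in L^\infty_{loc}(D)$.
\item[(ii)] If $u\in L^\infty(D)$ and $g/w\in L^\infty_{loc}(D)$, then $u\in C^{0,\gamma}_{loc}(D)$ with $\gamma=\gamma(n,p,q,b,\Lambda)>0$.
\end{enumerate}
\end{theorem}

Since only the sign and the size of the flux matter, rough kernels are allowed. We record two consequences.

\begin{corollary}\label{cor:var}
Let $s(\cdot)$ and $p(\cdot)$ be Borel functions on $\R^n$ with values in compact subintervals of $(0,1)$ and $(1,\infty)$. Let $\omega:\R^n\to[1,\infty)$ be a Borel function with $\int\omega(y)(1+|y|)^{-n-s(y)p(y)}\dd y<\infty$. If $u\in L^\infty(\R^n)$ is a local minimizer in $\Omega$, with locally finite energy, of
\[
\iint\omega(x)\frac{|u(x)-u(y)|^{p(x)}}{|x-y|^{n+s(x)p(x)}}\dd y\dd x,
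\]
then $u\in C^{0,\gamma}_{loc}(\Omega)$, where $\gamma>0$ depends only on $n$ and the two intervals.
\end{corollary}

The results for variable orders and exponents in \cite{BKK,CK,Ok}, which allow dependence on both $x$ and $y$, assume continuity of log-H\"older type. The weighted theory of \cite{BDOR}, where the weight enters in product form, assumes a Muckenhoupt condition. In nondivergence form, measurable orders are covered by \cite{Si}.

The second consequence concerns two functions that may themselves be discontinuous everywhere.

\begin{corollary}\label{cor:diff}
Let $p\ge2$ and $sp<2$. If $u_1,u_2\in W^{s,p}(\R^n)$ and $(-\Delta)_p^su_1-(-\Delta)_p^su_2\in L^\infty_{loc}(\Omega)$, then $u_1-u_2\in C^{0,\gamma}_{loc}(\Omega)$ with $\gamma=\gamma(n,s,p)>0$.
\end{corollary}

Section \ref{sec:pre} collects consequences of the triangle inequality, among them the density of smooth functions. The two parts of Theorem \ref{thm:gen} are proved in Sections \ref{sec:DG} and \ref{sec:Holder}, and the self-improvement in Section \ref{sec:self}. In Section \ref{sec:end} we deduce the remaining statements of this introduction.

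\section{Preliminaries}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:self} we assume \eqref{P1}--\eqref{P4}. Positive constants $c,C$ depend only on
\[
\texttt{data}\equiv(n,p,q,b,\Lambda),
\]
while $C'$ may also depend on $\Phi$, on the solution, on the right-hand side and on fixed subdomains and cutoff functions. We write $\kappa B$ for the concentric dilate of a ball and $(v)_B$ for the mean of $v$ on $B$. Oscillations are essential oscillations. Conditions \eqref{P1}--\eqref{P3} and the notion of flux are preserved, with the same constants, by the substitution
\begin{equation}\label{eq:scale}
v\mapsto\frac{v(x_0+\rho x)}\lambda,\qquad\Phi\mapsto\frac{\Phi(x_0+\rho x,x_0+\rho y,\rho r,\lambda\tau)}{M},\qquad F\mapsto\frac{\lambda F(x_0+\rho x,x_0+\rho y)}M,
\end{equation}
where $\rho,\lambda,M>0$.

Put $\Psi=\Phi/\tau$, with $\Psi=0$ at $\tau=0$. A flux of $v$ has the sign of $\delta v$, and its size is comparable to $\Psi(h,|\delta v|)$. Distinguishing the cases $\sigma\le\theta\tau$ and $\sigma>\theta\tau$, we get Young's inequality
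\begin{equation}\label{eq:young}
\Psi(r,\tau)\sigma\le\theta\Phi(r,\tau)+\theta^{1-q}\Phi(r,\sigma),\qquad0<\theta\le1 .
\end{equation}
The choice $\theta=1/2$ gives Jensen's inequality in the form $\Phi(r,\fint|v|)\le2^q\fint\Phi(r,|v|)$, for fixed $x,y$. By \eqref{P1} and \eqref{P2}, for $0<h\le2r$,
\begin{equation}\label{eq:hr}
c\,\Phi(r,\tau)\le\Phi(h,\tau)\le C(r/h)^q\Phi(r,\tau),\qquad\Phi(h,\tau h/r)\le C(h/r)^b\Phi(r,\tau).
\end{equation}

For a ball $B$ of radius $r$ and any $x\in\R^n$ define
\[
m_B(x,\tau):=\fint_B\Phi(x,y,r,\tau)\dd y,\qquad M_B(\tau):=\fint_Bm_B(x,\tau)\dd x .
\]
Thus $w=m_D(\cdot,1)$. Both functions inherit \eqref{P1} and the inequalities of Young and Jensen. Averaging \eqref{P3} over one or two of the three points gives, for all $x,y$,
\begin{equation}\label{eq:tri}
\Phi(x,y,r,\tau)\le\Lambda\big(m_B(x,\tau)+m_B(y,\tau)\big),\qquad M_B(\tau)\le2\Lambda\,m_B(x,\tau).
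\end{equation}
Hence, by \eqref{eq:hr}, every measurable $v\ge0$ satisfies
\begin{equation}\label{eq:cut}
\iint_{B\times B}\Phi\Big(x,y,h,\frac hr\min\{v(x),v(y)\}\Big)\dd\mu\le C\int_Bm_B(x,v(x))\dd x .
\end{equation}
Also, if $B\subset B'$ and $B'$ has radius $2r$, then
\begin{equation}\label{eq:step}
M_B(\tau)\le C_1M_{B'}(\tau),\qquad C_1:=2^{2n+q}.
\end{equation}

\begin{lemma}[Poincar\'e Inequality]\label{lem:poin}
For every function $v$ and all $x,y,z,r$,
\begin{equation}\label{eq:three}
\begin{split}
\Phi(x,y,r,|v(x)-v(z)|)\le C\big[&\Phi(x,y,r,|v(x)-v(y)|)+\Phi(x,z,r,|v(x)-v(z)|)\\
&+\Phi(z,y,r,|v(z)-v(y)|)\big].
\end{split}
\end{equation}
If $B$ has radius $r$ and $v\in L^1(B)$, then
\begin{equation}\label{eq:poin}
\int_Bm_B(x,|v-(v)_B|)\dd x\le C\iint_{B\times B}(h/r)^n\Phi_v\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=|v(x)-v(z)|$. If $|v(x)-v(y)|\ge\tau/2$, the first term on the right of \eqref{eq:three} suffices. Otherwise $|v(z)-v(y)|\ge\tau/2$, and we use \eqref{P3}. To obtain \eqref{eq:poin}, average \eqref{eq:three} over $x,y,z\in B$, and use Jensen's inequality in $z$ and \eqref{eq:hr}.
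\end{proof}

\subsection{Good Balls}
Set $\beta=b/2$. A \emph{chain} over a ball $B$ of radius $r=2^{-i}$ is a sequence of balls $B=B^{(0)}\subset\dots\subset B^{(i)}$, where $B^{(j)}$ has radius $2^jr$. Given a chain, we call $B$ \emph{good at height $\lambda$} if
\[
M_{B^{(j)}}(\lambda)\le2\cdot2^{-\beta j}M_B(\lambda),\qquad0\le j\le i .
\]
This averaged condition implies a pointwise one.

\begin{lemma}\label{lem:tail}
If $B$ is good at height $\lambda$, then $m_{B^{(j)}}(x,\lambda)\le C2^{-\beta j/2}m_B(x,\lambda)$ for all $x$ and $0\le j\le i$.
\end{lemma}

\begin{proof}
Let $z_l\in B^{(l)}$ for $0\le l\le j$. Bisecting the string $x,z_0,\dots,z_j$ repeatedly and using \eqref{P3}, we find
\[
\Phi(x,z_j,2^jr,\lambda)\le\Lambda^{\lceil\log_2(j+1)\rceil}\Big(\Phi(x,z_0,2^jr,\lambda)+\sum_{l=1}^j\Phi(z_{l-1},z_l,2^jr,\lambda)\Big).
\]
Average over all the $z_l$. By \eqref{P2} and \eqref{eq:tri}, the average of the bracket is at most
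\[
2^{-bj}m_B(x,\lambda)+2^n\sum_{l=1}^j2^{-b(j-l)}M_{B^{(l)}}(\lambda)\le C(j+1)2^{-\beta j}m_B(x,\lambda).
\]
The factors that are polynomial in $j$ are bounded by $C2^{\beta j/2}$.
\end{proof}

\subsection{Admissible Test Functions}
The next lemma rules out a local Lavrentiev gap.

\begin{lemma}\label{lem:dense}
Let $\zeta$ be bounded, compactly supported in $D$ and of finite energy, and let $\zeta_\rho$ be its standard mollification. Then $\iint_{D\times D}\Phi_{\zeta_\rho-\zeta}\dd\mu\to0$ as $\rho\to0$. Consequently \eqref{eq:reg} holds with $\varphi=\zeta$.
\end{lemma}

\begin{proof}
Extend $\zeta$ by zero. Then $E:=h^{-n}\Phi_\zeta$ belongs to $L^1_{loc}(\R^{2n})$.

We first consider the pairs with $h\le4\rho$. Take the balls $B$ of radius $10\rho$ centered at a maximal $\rho$-separated subset of $D$; they have bounded overlap. For each pair, one of these balls contains the $\rho$-neighborhood of the segment $[x,y]$, and then $|\delta\zeta_\rho|\le C(h/\rho)o_B$ with $o_B=\fint_B|\zeta-(\zeta)_B|$. By \eqref{eq:cut}, Jensen's inequality, \eqref{eq:tri} and \eqref{eq:poin}, the energy of $\zeta_\rho$ on the pairs assigned to $B$ is at most
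\[
C|B|M_B(o_B)\le C\int_Bm_B(x,|\zeta-(\zeta)_B|)\dd x\le C\iint_{B\times B}E\dd x\dd y .
\]
The sum over $B$ tends to zero, and so does the energy of $\zeta$ on these pairs.

For $h>4\rho$, Jensen's inequality, \eqref{eq:three} and \eqref{P2} give
\[
\frac{\Phi(x,y,h,|\zeta_\rho(x)-\zeta(x)|)}{h^n}\le CE(x,y)+C\fint_{B_\rho(x)}E(z,y)\dd z+\frac{C\rho^b}{h^{n+b}}\int_{B_\rho(x)}E(x,z)\dd z .
\]
The second term converges in $L^1(D\times D)$, and the integral of the third over $\{h>4\rho\}$ tends to zero. The left side tends to zero a.e., so by Vitali's theorem its integral over $\{h>4\rho\}$ tends to zero. The same holds with $x$ and $y$ exchanged, which proves the first claim. The second follows from \eqref{eq:young} with small $\theta$ and from dominated convergence in $\int g\zeta_\rho$.
\end{proof}

Let $\varphi\ge0$ be Lipschitz with compact support in $D$, and let $l\in\R$. By \eqref{eq:cut} and \eqref{eq:poin}, the functions $\varphi(u-l)$ and $\varphi(u-l)_\pm$ have finite energy. They are therefore admissible if $u$ is bounded. If $u$ is unbounded and $\zeta=\varphi(u-l)_+$, we test with $\min\{\zeta,k\}$ and let $k\to\infty$. By dominated convergence,
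\begin{equation}\label{eq:sub}
\iint_{D\times D}F\,\delta\zeta\dd\mu\le\int_Dg_+\zeta\dd x .
\end{equation}

\section{The De Giorgi Lemma}\label{sec:DG}

\begin{lemma}\label{lem:DG}
There is $\eps_*\in(0,1)$, depending only on \texttt{data}, with the following property. Let $B$ be a ball of radius $r$, and let $\lambda>0$, $T\ge1$ and $M_B(\lambda)>0$. Let $v$ have finite energy on $B$, with flux $F$. Suppose that
\begin{equation}\label{eq:H1}
\iint_{B\times B}F\,\delta\zeta\dd\mu\le\frac{\eps_*T^{p-1}}\lambda\int_B\zeta\,m_B(x,\lambda)\dd x
\end{equation}
whenever $\zeta=\varphi(v-l)_+$ with $l\ge0$ and $\varphi\ge0$ Lipschitz and zero outside $\frac34B$. Suppose also that
\begin{equation}\label{eq:H2}
\int_{B\cap\{v>-T\lambda\}}m_B(x,\lambda+v_+)\dd x\le\eps_*r^nM_B(\lambda),\qquad\fint_Bv_+^q\dd x\le\lambda^q .
\end{equation}
Then $v\le\lambda/2$ a.e. in $\frac12B$.
\end{lemma}

\begin{proof}
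By \eqref{eq:scale} we may assume $B=B_1(0)$, $\lambda=1$ and $M_B(1)=1$. Write $m=m_B$, so that $m(x,\tau)\ge1/(2\Lambda)$ for $\tau\ge1$. For $k\ge0$ put
\[
\rho_k=\tfrac12(1+2^{-k}),\quad l_k=\tfrac12(1-2^{-k}),\quad A_k=B_{\rho_k}\cap\{v>l_k\},\quad Y_k=\int_{A_k}m(x,1+v)\dd x .
\]
Then $Y_k\le\eps_*$ and $|A_k|\le CY_k$. Fix $k\ge1$. Choose $0\le\eta\le1$ with $\eta=1$ on $B_{\rho_{k+1}}$, $\eta=0$ outside $B_{\rho_k}$ and $|\nabla\eta|\le2^{k+2}$. Set
\[
N=n+q,\qquad\xi=(v-l_k)_+,\qquad\zeta=\eta^N\xi,\qquad Z=\int_B\zeta\,m(x,1)\dd x .
\]
Let $\mathrm I^+$ and $\mathrm I^-$ be the $\mu$-integrals over $B\times B$ of the positive and negative parts of $F\,\delta\zeta$. They are finite, and \eqref{eq:H1} reads
\begin{equation}\label{eq:bal}
\mathrm I^+\le\mathrm I^-+\eps_*T^{p-1}Z .
\end{equation}

\noindent\textbf{Estimate of $\mathrm I^+$.}
Let $E\subset B\cap\{v>-T\}$, and let $\tau\ge1$ be a number with $\tau\le2(1+v_+)$ on $E$. By \eqref{eq:tri} and \eqref{eq:H2},
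\[
\int_E\Phi(x,y,1,\tau)\dd y\le\Lambda|E|m(x,\tau)+C\eps_*\le C\eps_*m(x,\tau).
\]
For small $\eps_*$ it follows that
\begin{equation}\label{eq:rest}
\int_{B\setminus E}\Phi(x,y,1,\tau)\dd y\ge c\,m(x,\tau)\qquad\text{for all }x .
\end{equation}
We use this twice. First let $E=B\cap\{v>-T\}$ and $\tau=1$. For $x\in A_k$ and $y\in B\setminus E$ we have $\delta\zeta=\zeta(x)$ and $\delta v\ge T$, so $F\ge cT^{p-1}\Phi(x,y,1,1)$.

Next fix $x\in A_{k+1}$, and let $E=B\cap\{v>v(x)/2\}$ and $\tau=1+v(x)$. For $y\in B\setminus E$ we have $\delta v\ge\tau/10$. Since $\eta(x)=1$, we also have $\delta\zeta\ge\xi(x)/2\ge c2^{-k}\tau$. Thus $F\,\delta\zeta\ge c2^{-k}\Phi(x,y,1,\tau)$. The two choices give
\begin{equation}\label{eq:plus}
\mathrm I^+\ge cT^{p-1}Z,\qquad\mathrm I^+\ge c2^{-k}Y_{k+1}.
\end{equation}

\noindent\textbf{Estimate of $\mathrm I^-$.}
By symmetry it suffices to consider pairs with $\zeta(x)>\zeta(y)$ and $v(x)<v(y)$. For these, $x\in A_k$, $v(y)>l_k$ and $\eta(y)<\eta(x)$. We have to integrate
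\[
G(x,y):=h^{-n}\Psi(x,y,h,|\delta v|)\,\delta\zeta\le Ch^{-N}\zeta(x)\Psi(x,y,1,1+v(y)).
\]
By \eqref{eq:tri}, H\"older's inequality and \eqref{eq:H2}, for every $j\ge0$,
\begin{equation}\label{eq:force}
\begin{split}
\int_{A_j}\Psi(x,y,1,1+v(y))\dd y&\le\Lambda\int_{A_j}\big[(1+v(y))^{q-1}m(x,1)+m(y,1+v(y))\big]\dd y\\
&\le CY_j^{1/q}m(x,1).
\end{split}
\end{equation}
We divide the pairs into three classes.

\emph{Pairs with $y\notin B_{\rho_{k-1}}$.} Here $y\in B_{\rho_j}\setminus B_{\rho_{j+1}}$ for some $0\le j\le k-2$. Then $y\in A_j$ and $h\ge2^{-j-3}$. By \eqref{eq:force} these pairs contribute at most $C\Sigma_kZ$, where
\[
\Sigma_k:=\sum_{j=0}^{k-2}2^{jN}Y_j^{1/q}.
\]

\emph{Pairs with $y\in A_{k-1}$ and $\eta(y)\le\eta(x)/2$.} Here $\eta(x)\le C2^kh$, so $h^{-N}\zeta(x)\le C2^{kN}(1+v(x))$. By \eqref{eq:force} these pairs contribute at most $C2^{kN}Y_{k-1}^{1+1/q}$.

\emph{Pairs with $y\in A_{k-1}$ and $\eta(y)>\eta(x)/2$.} From $\xi(x)<\xi(y)<(\eta(x)/\eta(y))^N\xi(x)$ we get
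\[
|\delta v|\le C\xi(x)\frac{|\delta\eta|}{\eta(x)},\qquad\delta\zeta\le N\eta(x)^{N-1}\xi(x)|\delta\eta| .
\]
Since $N\ge q$ and $\xi(x)\le1+v(x)\le1+v(y)$, it follows from \eqref{P1}, \eqref{eq:hr} and \eqref{eq:tri} that
\[
G\le Ch^{-n}\Phi(h,\xi(x)|\delta\eta|)\le C2^{kq}h^{b-n}\big[m(x,1+v(x))+m(y,1+v(y))\big].
\]
Both points lie in $A_{k-1}$, and $\int_A|x-y|^{b-n}\dd y\le C|A|^{b/n}$ for every measurable set $A$. So these pairs contribute at most $C2^{kq}Y_{k-1}^{1+b/n}$.

\smallskip
\noindent\textbf{The iteration.}
Let $\theta=\min\{1/q,b/n\}$. If $\eps_*$ and $\Sigma_k$ are below a constant $c_*(\texttt{data})$, the first bound in \eqref{eq:plus} allows us to absorb the terms containing $Z$ in \eqref{eq:bal}. The second bound then gives
\begin{equation}\label{eq:rec}
Y_{k+1}\le C2^{k(N+1)}Y_{k-1}^{1+\theta}.
\end{equation}
Put $H=2^{(N+1)/\theta}$. We claim that $Y_j\le\eps_*H^{1-j}$ for all $j$ if $\eps_*$ is small. This is clear for $j=0,1$. If it holds for $j\le k$, then $\Sigma_k\le2(\eps_*H)^{1/q}\le c_*$, and \eqref{eq:rec} yields
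\[
Y_{k+1}\le\big(C\eps_*^\theta H^{2+2\theta}\big)\eps_*H^{-k}\le\eps_*H^{-k}.
\]
Thus $|A_k|\to0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}\textup{(i)}]
Fix a ball $B\Subset D$. We apply Lemma \ref{lem:DG} to $v=u-2\lambda$, with $T=1$ and $\lambda\ge1$ large. By \eqref{eq:poin}, the function $m_D(x,1+|u(x)|)$ is integrable on $D$, and hence so is $m_B(x,1+|u(x)|)$. Since $\lambda+v_+\le u$ on $\{u>\lambda\}$ and $M_B(\lambda)\ge M_B(1)>0$, condition \eqref{eq:H2} holds for large $\lambda$.

For $x\in\frac34B$ with $u(x)>0$, \eqref{eq:hr} and \eqref{eq:tri} give
\begin{align*}
\int_{D\setminus B}\frac{(-F(x,y))_+}{h^n}\dd y&\le C'\int_D\Psi(x,y,R,1+|u(y)|)\dd y\\
&\le C'w(x)\int_D(1+|u|)^{q-1}\dd y+C'\int_Dm_D(y,1+|u|)\dd y\le C'w(x).
\end{align*}
By \eqref{P3} and \eqref{eq:tri}, $w\le C'(1+m_B(\cdot,1))\le C'm_B(\cdot,1)\le C'\lambda^{-p}m_B(\cdot,\lambda)$. Hence \eqref{eq:sub} gives \eqref{eq:H1} with $C'\lambda^{1-p}$ in place of $\eps_*$, where $C'$ is independent of $\lambda$. For large $\lambda$ we conclude that $u\le5\lambda/2$ in $\frac12B$. The same argument applies to $-u$.
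\end{proof}

\section{H\"older Continuity}\label{sec:Holder}

In this section chains are concentric, that is, $B^{(j)}=2^jB$, and $D$ has radius $1/4$.

\begin{lemma}[Growth Lemma]\label{lem:growth}
There is $L\ge1$, depending only on \texttt{data}, with the following property. Let $v$ be a bounded solution to \eqref{eq:reg}. Let $B$ be good at height $\lambda$, and suppose that $v\ge0$ in $2^JB\Subset D$ for some integer $J\ge1$. Assume that
\begin{equation}\label{eq:far}
|g(x)|+\int_{D\setminus2^JB}\frac{|F(x,y)|}{h^n}\dd y\le\frac{m_B(x,\lambda)}\lambda\qquad\text{for a.e. }x\in\tfrac32B .
\end{equation}
If $|B\cap\{v\ge L\lambda\}|\ge\frac12|B|$, then $v\ge\lambda/2$ a.e. in $\frac12B$.
\end{lemma}

\begin{proof}
Rescale so that $B=B_1(0)$, $\lambda=1$ and $M_B(1)=1$, and write $m=m_B(\cdot,1)$. The conclusion of Lemma \ref{lem:tail} is unaffected, and $\int_{2B}m\le CM_{2B}(1)\le C$.

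Let $B'$ be $B$ or $2B$, and let $\ell\ge1$. If $x\in\frac34B'$ and $v(x)<\ell$, then
\[
\int_{2^JB\setminus B'}\frac{F(x,y)_+}{h^n}\dd y\le C\ell^{q-1}\sum_{j=1}^Jm_{2^jB}(x,1)\le C\ell^{q-1}m(x)
\]
by Lemma \ref{lem:tail}. Together with \eqref{eq:far} and the equation, this gives
\begin{equation}\label{eq:super}
-\iint_{B'\times B'}F\,\delta\zeta\dd\mu\le C_2\ell^{q-1}\int\zeta\,m\dd x,\qquad C_2=C_2(\texttt{data}),
\end{equation}
for every admissible $\zeta\ge0$ that vanishes outside $\frac34B'\cap\{v<\ell\}$.

Write $E_\ell=B\cap\{v<\ell\}$. We claim that
\begin{equation}\label{eq:cross}
\iint_{E_\ell\times(B\setminus E_{\ell'})}\Phi(x,y,1,1)\dd x\dd y\le C\ell^q(\ell')^{1-p},\qquad1\le\ell\le\ell'/2 .
\end{equation}
Use \eqref{eq:super} with $B'=2B$, with $2\ell$ in place of $\ell$, and with $\zeta=\eta^q(2\ell-v)_+$. Here $0\le\eta\le1$, $\eta=1$ on $B$, $\eta=0$ outside $\frac32B$ and $|\nabla\eta|\le2$. The right side is at most $C\ell^q$. Up to symmetry, $-F\,\delta\zeta$ is negative only where $\zeta(x)>\zeta(y)$ and $v(x)>v(y)$. There $\eta(y)<\eta(x)$ and, since $v\ge0$,
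\[
\delta v\le2\ell\Big(1-\frac{\eta(y)^q}{\eta(x)^q}\Big)\le\frac{2q\ell|\delta\eta|}{\eta(x)},\qquad\delta\zeta\le2q\ell\,\eta(x)^{q-1}|\delta\eta| .
\]
So $F\,\delta\zeta\le C\ell^q\Phi(h,h)$, and by \eqref{eq:cut} the negative part of $-F\,\delta\zeta$ has integral at most $C\ell^q$. The same bound follows for the positive part. On $E_\ell\times(B\setminus E_{\ell'})$ we have $\delta\zeta\ge1$ and $-F\ge c(\ell')^{p-1}\Phi(x,y,1,1)$. This proves \eqref{eq:cross}.

Fix $T\ge1$ with $\eps_*T^{p-1}\ge C_2$, and let $2(T+1)\le\ell\le L/2$. We average \eqref{P3} over $z\in B\setminus E_L$, a set of measure at least $|B|/2$, and obtain
\[
\iint_{E_\ell\times E_\ell}\Phi(x,y,1,1)\dd x\dd y\le2\Lambda\iint_{E_\ell\times(B\setminus E_L)}\Phi(x,z,1,1)\dd x\dd z\le C\ell^qL^{1-p}.
\]
Splitting the integral that defines $m$ over $B\setminus E_\ell$ and $E_\ell$, we conclude that
\[
\int_{E_{T+1}}m\dd x\le C(T+1)^q\ell^{1-p}+C\ell^qL^{1-p}.
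\]
Choose first $\ell$ and then $L$ so large that this is at most $2^{-q}\eps_*$. Then $1-v$, with flux $-F$, satisfies \eqref{eq:H2}. It satisfies \eqref{eq:H1} by the case $B'=B$, $\ell=1$ of \eqref{eq:super}. Lemma \ref{lem:DG} gives $1-v\le1/2$ in $\frac12B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}\textup{(ii)}]
By \eqref{eq:scale} we may assume that $D$ has radius $1/4$ and $\osc_Du\le1$. Fix open sets $D''\Subset D'\Subset D$ and $K$ with $|g|\le Kw$ in $D'$. Let $x_0\in D''$, and put
\[
U_i=B_{2^{-i}}(x_0),\qquad\vartheta=1-\frac1{4L},\qquad\lambda_k=\frac{\vartheta^k}{2L},\qquad\cN_k(i)=2^{-\beta i}M_{U_i}(\lambda_k).
\]
Note that $D\subset U_0$. We will choose an integer $S=S(\texttt{data})\ge2$ and then an integer $i_*\ge S$, independent of $x_0$ and so large that $U_{i_*-S}\subset D'$.

\smallskip
\noindent\textbf{Choice of scales.}
By \eqref{eq:step}, \eqref{P1} and \eqref{P4},
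\[
\cN_k(i+1)\le C_1\cN_k(i),\qquad\cN_{k+1}(i)\le\cN_k(i),\qquad\cN_k(i)\ge c_0\lambda_k^q2^{\beta i}\quad\text{if }U_i\subset D .
\]
Let $i_k$ be the least $i\ge0$ with $\cN_k(i)\ge C_1^{i_*+kS}M_{U_0}(1)$; it exists by the third inequality. By minimality, $U_{i_k}$ is good at height $\lambda_k$. The first two inequalities give $i_0\ge i_*$ and $i_{k+1}\ge i_k+S$. The third, applied to $i=i_k-1$, gives
\begin{equation}\label{eq:ik}
i_k\le C'+CSk,
\end{equation}
where $C'$ is independent of $k$ and $x_0$.

\smallskip
\noindent\textbf{Decay of the oscillation.}
We prove by induction that
\begin{equation}\label{eq:osc}
\osc_{U_{i_k+1}}u\le\vartheta^{k+1},\qquad k\ge0 .
\end{equation}
Assume this for all indices less than $k$, and write $B=U_{i_k}$ and $\lambda=\lambda_k$. Let $j\ge0$ and $l=\lfloor j/S\rfloor$. If $l<k$, then $2^jB\subset U_{i_{k-l-1}+1}$. If $l\ge k$, we use $\osc_Du\le1$. In both cases
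\begin{equation}\label{eq:grow}
\osc_{D\cap2^jB}u\le\vartheta^{k-l}\le2L\lambda\,2^{j/S}.
\end{equation}
Take $J=S-1$ and $x\in\frac32B$. By \eqref{eq:grow} and Lemma \ref{lem:tail},
\[
\int_{D\setminus2^JB}\frac{|F(x,y)|}{h^n}\dd y\le CL^{q-1}\sum_{j\ge S}2^{j(q-1)/S-\beta j/2}\,\frac{m_B(x,\lambda)}\lambda .
\]
Fix $S\ge4q/\beta$ so large that the factor in front of $m_B(x,\lambda)/\lambda$ is at most $1/2$. Again by Lemma \ref{lem:tail},
\[
|g(x)|\le CK\lambda^{-q}m_{U_0}(x,\lambda)\le CKL^{q-1}2^{k(q-1)-\beta(i_*+kS)/2}\,\frac{m_B(x,\lambda)}\lambda .
\]
This factor is at most $1/2$ for all $k$ if $i_*$ is large. So \eqref{eq:far} holds.

By \eqref{eq:grow}, the values of $u$ in $2^JB$ lie in an interval $[u_*,u_*+\vartheta^k]$. One of the functions $u-u_*$ and $u_*+\vartheta^k-u$ is at least $\vartheta^k/2=L\lambda$ on half of $B$. Applying Lemma \ref{lem:growth} to it, we get $\osc_{B/2}u\le\vartheta^k-\lambda/2=\vartheta^{k+1}$, which is \eqref{eq:osc}.

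Finally, \eqref{eq:ik} and \eqref{eq:osc} give $\osc_{D\cap B_r(x_0)}u\le C'r^\gamma$ for all $x_0\in D''$ and $r>0$, with $\gamma=\gamma(\texttt{data})$.
\end{proof}

\section{The Caccioppoli Inequality and Self-Improvement}\label{sec:self}

\begin{theorem}\label{thm:self}
Let $\Phi$ be of the form \eqref{eq:dp}, and let $u\in L^\infty(D)$ solve \eqref{eq:reg} with $g=f+g_1$, where $f\in L^{1+\delta_0}_{loc}(D)$ and $g_1/w\in L^\infty_{loc}(D)$. There is $\eps_0=\eps_0(n,p,q,s,t,\Lambda,\delta_0)>0$ such that
\[
\iint_{D''\times D}h^{-\eps_0}\Phi_u\dd\mu<\infty\qquad\text{for every }D''\Subset D .
\]
\end{theorem}

Using \eqref{eq:scale}, we assume throughout this section that $D$ has radius $1/4$ and $\osc_Du\le1$. With a suitable choice of $M$ this only multiplies the rescaled coefficient $a$ by a constant. We decrease $\delta_0$ so that $1+1/\delta_0\ge p$. We fix open sets $D''\Subset D'\Subset D$ and $K$ with $|g_1|\le Kw$ in $D'$, and set
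\[
\nu=\min\Big\{\frac\beta{4q},\delta_0sp\Big\},\qquad W=|f|^{1+\delta_0}+Kw\in L^1(D').
\]

We use a dyadic grid whose cubes of generation $i\ge0$ have diameter $2^{-i}/8$. For such a cube $Q$, let $B_Q$ be the concentric ball of radius $r_Q=2^{-i}$. The balls of the ancestors of $Q$ form a chain over $B_Q$, and $\frac34B_Q\subset\frac34B^{(j)}$ for all $j$. If $Q$ meets $D$, then $D\subset B^{(i)}$. Put
\[
\cN(Q)=r_Q^\beta M_{B_Q}(1)\ge r_Q^{-\beta}.
\]

\begin{lemma}[Caccioppoli Inequality]\label{lem:cacc}
Suppose that $\cN(Q)\ge\cN(Q')$ for every ancestor $Q'$ of $Q$. Write $B=B_Q$ and $r=r_Q$, and assume that $B\subset D'$ and $Kr^{\beta/4}\le1$. Then
\begin{equation}\label{eq:cacc}
\iint_{\frac12B\times\frac12B}\Phi_u\dd\mu\le C\iint_{B\times D}\min\Big\{\frac hr,\frac rh\Big\}^\nu\Phi_u\dd\mu+Cr^\nu\int_BW\dd x .
\end{equation}
\end{lemma}

\begin{proof}
First, $B$ is good at every height $\tau\le1$. Indeed, by \eqref{eq:dp},
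\[
M_{B^{(j)}}(\tau)\le\tau^p(2^jr)^{-sp}+\tau^qM_{B^{(j)}}(1)\le2^{-\beta j}\big(\tau^pr^{-sp}+\tau^qM_B(1)\big)\le2\cdot2^{-\beta j}M_B(\tau).
\]
Put $\xi=|u-(u)_B|\le1$ and $V=\int_Bm_B(x,\xi)\dd x$. By \eqref{eq:poin}, $V$ is bounded by the first term on the right of \eqref{eq:cacc}. We test with $\zeta=\eta^q(u-(u)_B)$, where $0\le\eta\le1$, $\eta=1$ on $\frac12B$, $\eta=0$ outside $\frac34B$ and $|\nabla\eta|\le4/r$.

\smallskip
\noindent\emph{Pairs in $B\times B$.} By symmetry let $\eta(x)\ge\eta(y)$ and $\eta(x)>0$. Write $\delta\zeta=\eta(x)^q\delta u+(u(y)-(u)_B)\delta(\eta^q)$. By \eqref{eq:young} with $\theta$ a small multiple of $\eta(x)$,
\[
F\,\delta\zeta\ge c\,\eta(x)^q\Phi_u-C\Phi(h,\xi(y)h/r).
\]
Since $\xi(y)\le\min\{\xi(x),\xi(y)\}+|\delta u|$, it follows from \eqref{eq:cut} and \eqref{P1} that the last term has integral at most $CV+C\iint_{B\times B}(h/r)\Phi_u\dd\mu$.

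\smallskip
\noindent\emph{Pairs with $x\in\frac34B$ and $y\in D\setminus B$.} If $y\in B^{(j)}\setminus B^{(j-1)}$, then $h$ is comparable to $2^jr$. By \eqref{eq:young} with $\theta=2^{-\nu j}$,
\[
|F\,\delta\zeta|\le C(r/h)^\nu\Phi_u+C2^{\beta j/4}\Phi(x,y,2^jr,\xi(x)).
\]
By Lemma \ref{lem:tail} at height $\xi(x)$, the second term contributes at most $C\sum_j2^{-\beta j/4}V\le CV$.

\smallskip
\noindent\emph{The right-hand side.} Distinguishing whether or not $\xi\le(r^{sp}|f|)^{\delta_0}$, we get
\[
|f|\xi\le r^{\delta_0sp}|f|^{1+\delta_0}+r^{-sp}\xi^p\le r^\nu W+m_B(x,\xi).
\]
By \eqref{eq:young} and Lemma \ref{lem:tail},
\[
Kw\xi\le Kr^\nu w+Kr^{-\beta/4}m_D(x,\xi)\le r^\nu W+CKr^{\beta/4}m_B(x,\xi).
\]
Combining the three estimates gives \eqref{eq:cacc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}]
Choose $\chi\in C_c^\infty(D')$ with $0\le\chi\le1$ and $\chi=1$ on $D''$. Choose $i_*\ge2$ so that every cube $Q$ of generation at least $i_*$ that meets $\supp\chi$ satisfies $B_Q\subset D'$ and $Kr_Q^{\beta/4}\le1$. Let $\cN_*$ be the maximum of $\cN(Q)$ over the cubes of generation at most $i_*$ with $B_Q\cap D\neq\emptyset$. Let $Q_i(x)$ be the cube of generation $i$ containing $x$. For $x\in D$, $\eps\in(0,1)$ and $Z\ge\cN_*$ define
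\[
k_i(x)=\min\big\{Z,\ \max\{\cN_*,\cN(Q_0(x)),\dots,\cN(Q_i(x))\}\big\}^\eps .
\]
Then $k_i=\cN_*^\eps$ for $i\le i_*$. By \eqref{eq:step},
\begin{equation}\label{eq:k}
k_{i-1}\le k_i\le C_1^\eps k_{i-1},\qquad\text{and so}\qquad k_i-k_{i-1}\le C\eps k_i .
\end{equation}
Let $\mathcal R_i$ be the family of cubes of generation $i$ that meet $\supp\chi$ and on which $k_i>k_{i-1}$. Lemma \ref{lem:cacc} applies to each of them.

Let $Q\in\mathcal R_i$ and $x\in B_Q$. If $Q'\supset Q$ has generation $j\ge2$, then $B_{Q'}\subset B_{Q_{j-2}(x)}$, and so $\cN(Q')\le C\cN(Q_{j-2}(x))$. If $j\le1$, then $\cN(Q')\le\cN_*$. Hence the value of $k_i$ on $Q$ is at most $Ck_i(x)$. Since $\chi$ is Lipschitz and $k_i\le\cN_*^\eps C_1^{\eps i}$, we obtain
\begin{equation}\label{eq:nb}
\sup_Q(\chi k_i)\le C\chi(x)k_i(x)+C'2^{-i}C_1^{\eps i},\qquad x\in B_Q .
\end{equation}
Here and below $C'$ is independent of $Z$.

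Now split the energy by scales, and set
\[
e_j(x)=\int_{D\cap\{2^{-j-1}<|x-y|\le2^{-j}\}}\frac{\Phi_u(x,y)}{h^n}\dd y,\qquad X=\sum_{j\ge0}\int_D\chi k_je_j\dd x .
\]
The sum $\sum_j\int_De_j$ is the energy of $u$, so $X<\infty$. By \eqref{eq:k}, $k_j\le Ck_0+C\sum_{1\le i\le j-2}(k_i-k_{i-1})$. Moreover, if $x\in Q$ and $|x-y|\le r_Q/4$, then $x,y\in\frac12B_Q$. Therefore
\[
X\le C'+C\eps\sum_i\sum_{Q\in\mathcal R_i}\sup_Q(\chi k_i)\iint_{\frac12B_Q\times\frac12B_Q}\Phi_u\dd\mu .
\]
We insert \eqref{eq:cacc} and \eqref{eq:nb}. The balls of one generation have bounded overlap, so
\[
X\le C'+C\eps\sum_i\int_{D'}\big(\chi k_i+C'2^{-i}C_1^{\eps i}\big)\Big(\sum_j2^{-\nu|i-j|}e_j+2^{-\nu i}W\Big)\dd x .
\]
Suppose that $C_1^\eps\le2^{\nu/2}$. Then $k_i\le2^{\nu|i-j|/2}k_j$ and $k_i\le C'2^{\nu i/2}$. Summing over $i$, we arrive at
\[
X\le C'+C\nu^{-1}\eps X .
\]
We fix $\eps$ so small that also $C\nu^{-1}\eps\le1/2$. Then $X\le2C'$. Since $k_j\ge\min\{Z,2^{\beta j}\}^\eps$, letting $Z\to\infty$ proves the theorem with $\eps_0=\beta\eps$.
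\end{proof}

\section{Proofs of the Main Results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D\Subset\Omega$ be a ball of radius at most $1/4$, and put
\[
F=J_p(\delta u)h^{-sp}+aJ_q(\delta u)h^{-tq},\qquad g_1(x)=-2\int_{\R^n\setminus D}\frac{F(x,y)}{h^n}\dd y .
\]
By \eqref{A1} and Young's inequality, $g_1\in L^1_{loc}(D)$. The function $u$ solves \eqref{eq:reg} with $g=f+g_1$. Define
\[
\Gamma(x)=\int_{\R^n}\left(\frac{(1+|u(y)|)^{p-1}}{(1+|y|)^{n+sp}}+a(x,y)\frac{(1+|u(y)|)^{q-1}}{(1+|y|)^{n+tq}}\right)\mathrm dy .
\]
On compact subsets of $D$ we have $g_1\sgn u\le C'\Gamma$, and also $|g_1|\le C'\Gamma$ if $u$ is bounded in $D$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma(x)\le C'\Big(1+\int_Da(x,z)\dd z\Big)\qquad\text{for a.e. }x\in D .
\end{equation}

Assume \eqref{A2}. Let $E=D\cap\{|u|\le l\}$, with $l$ so large that $|E|>0$. The finiteness of the energy on $E\times\R^n$ and \eqref{A1} give
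\begin{equation}\label{eq:fin}
\int_{\R^n}\frac{(1+|u(y)|)^p}{(1+|y|)^{n+sp}}\dd y+\int_{\R^n}a_E(y)\frac{(1+|u(y)|)^q}{(1+|y|)^{n+tq}}\dd y<\infty,\qquad a_E(y):=\fint_Ea(z,y)\dd z .
\end{equation}
By \eqref{A2} we have $a(x,y)\le\Lambda(a_E(x)+a_E(y))$ and $2\Lambda a_E(y)\ge\fint_E\fint_Ea$. There are two cases.

If $a$ does not vanish a.e. on $D\times D$, then $\inf a_E>0$ for large $l$. So the factor $a_E$ can be dropped from \eqref{eq:fin}. This gives \eqref{eq:Gamma} and $u\in L^q(D)$. We define $\Phi$ by \eqref{eq:dp}.

If $a=0$ a.e. on $D\times D$, then $a_E=0$ a.e. in $D$, and \eqref{eq:Gamma} follows directly from \eqref{eq:fin}. In this case we take $\Phi=\tau^pr^{-sp}$, which satisfies \eqref{P1} with $p$ in place of $q$, and we note that $u\in L^p(D)$.

In both cases \eqref{P1}--\eqref{P4} hold, $F$ is a flux of $u$, and $\Gamma\le C'w$. If $f\in L^\infty_{loc}$, Theorem \ref{thm:gen}(i) shows that $u\in L^\infty_{loc}(D)$. As $D$ is arbitrary, $u\in L^\infty_{loc}(\Omega)$, and Theorem \ref{thm:gen}(ii) then proves (i). The first assertion of (ii) follows from Theorem \ref{thm:self} by covering the diagonal.

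Now assume \eqref{A3} and $u\in L^\infty(\R^n)$. Then \eqref{eq:Gamma} follows from \eqref{A1} and $a(x,y)\le\Lambda(a(x,z)+a(z,y)+2)$. Define $\Phi$ by \eqref{eq:dp} with $\tilde a$ in place of $a$. On $D\times D$,
\[
F\,\delta u\le\Phi_u\le\big(1+(2\|u\|_{L^\infty})^{q-p}\big)F\,\delta u .
\]
So $F$ is a flux after enlarging $\Lambda$, and Theorems \ref{thm:gen}(ii) and \ref{thm:self} apply as before.

It remains to check the last two assertions of (ii), on compact subsets of $\Omega\times\Omega$. Since $u$ is bounded there, $u\in W^{s+\eps_1,p+\eps_1}_{loc}(\Omega)$ whenever $s+\eps_1<1$ and $(s+\eps_1)(p+\eps_1)\le sp+\eps_0$. Next, $P\le C'(1+a)h^{-n-q}$. Where $P^{\eps_2}\le h^{-\eps_0}$, we have $P^{1+\eps_2}\le h^{-\eps_0}P$. Elsewhere $P^{1-\eps_2(n+q)/\eps_0}\le C'(1+a)$, and so $P^{1+\eps_2}\le C'(1+a)^{1+\delta_0}$ if $\eps_2$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:var}]
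Take
\[
\Phi=\omega(x)\big(\tau r^{-s(x)}\big)^{p(x)}+\omega(y)\big(\tau r^{-s(y)}\big)^{p(y)}.
\]
Conditions \eqref{P1}--\eqref{P4} hold on every small ball $D\Subset\Omega$, with constants that depend only on the two intervals. The Euler--Lagrange equation is \eqref{eq:reg} with $F=\sgn(\delta u)\,\partial_\tau\Phi(x,y,h,|\delta u|)$ and $g=-2\int_{\R^n\setminus D}Fh^{-n}\dd y$. Locally in $D$ we have $|g|\le C'(1+\omega)\le C'w$, so Theorem \ref{thm:gen}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diff}]
Let $u=u_1-u_2$, fix a finite Borel representative of $u_2$, and take
\[
\Phi=\big(|\delta u_2|^{p-2}\tau^2+\tau^p\big)r^{-sp},\qquad F=\big(J_p(\delta u_1)-J_p(\delta u_2)\big)h^{-sp}.
\]
Then \eqref{P1}--\eqref{P4} hold with the exponents $(2,p)$ and $b=\min\{1,sp,2-sp\}$. The function $u$ has finite energy by H\"older's inequality. Moreover $F$ is a flux of $u$, because $(J_p(z+\tau)-J_p(z))\tau$ is comparable to $|z|^{p-2}\tau^2+|\tau|^p$. Define $g_1$ as in the proof of Theorem \ref{thm:main}. Since $u_1,u_2\in L^p(\R^n)$, we have
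\[
g_1\sgn u\le C'(1+|u_2|^{p-2})\le C'w\qquad\text{locally in }D,
\]
and the same bound holds for $|g_1|$ once $u$ is bounded in $D$. Now apply the two parts of Theorem \ref{thm:gen} in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Theorem \ref{thm:main} shows that (a) implies (b). Suppose that (a) fails. Since $\mathcal I$ is finite, there are $i,j,k$ with $d_{ij}>0=d_{ik}=d_{jk}$; possibly $i=j$. Let
\[
p=2,\qquad s=\tfrac14,\qquad q=2n,\qquad tq=2n-\tfrac25,\qquad\Omega=(-1,1)^n .
\]
For $\eta\in(0,1/2)$ consider the two horns
\[
E_\pm=\Big\{x:\ 0<\pm x_n<2,\ \max_{l<n}|x_l|<\eta x_n^2\Big\}.
\]
Define $z_0=3/2$, $\ell_l=\eta z_l^2/4$ and $z_{l+1}=z_l-\ell_l$. Then $z_l\downarrow0$ and $z_{l+1}\ge z_l/2$. The cubes $Q_l=(0,\ell_l)^{n-1}\times(z_{l+1},z_l)$ lie in $E_+$, and $Q_0\cap\Omega=\emptyset$. Let $\pi=j$ on the cubes $Q_l$ with odd $l$ and on their reflections in $\{x_n=0\}$. Let $\pi=i$ on the rest of $E_+\cup E_-$, and $\pi=k$ elsewhere.

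The function $u_0=\mathbf 1_{E_+}-\mathbf 1_{E_-}$ is bounded, compactly supported and of bounded variation, so $u_0\in W^{1/4,2}(\R^n)$. The coefficient $a$ vanishes between the horns and their complement. Hence the $q$-phase energy of $u_0$ comes only from pairs in opposite horns, and it is at most
\[
C\eta^{2n-2}\int_0^2\int_0^2\frac{(\rho\rho')^{2n-2}}{(\rho+\rho')^{3n-2/5}}\dd\rho\dd\rho'\le C\eta^{2n-2}.
\]
In this proof $C$ depends only on $n$ and the matrix. For $\lambda>0$, let $u$ minimize
\[
\cJ(v)=\iint_{\R^{2n}}\Big(\frac{|\delta v|^2}{2h^{2s}}+a\frac{|\delta v|^q}{q\,h^{tq}}\Big)\dd\mu
\]
among the functions $v\in W^{1/4,2}(\R^n)$ equal to $\lambda u_0$ outside $\Omega$. A minimizer exists by the direct method, and by truncation we may take $|u|\le\lambda$. It is a bounded weak solution to $\cL u=0$, and
\begin{equation}\label{eq:upper}
\cJ(u)\le\cJ(\lambda u_0)\le C(\eta)\lambda^2+C\eta^{2n-2}\lambda^q .
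\end{equation}

On $Q_l\times Q_{l+1}$ we have $a=d_{ij}$. If $\cJ_l$ is the part of $\cJ(u)$ coming from this set, Jensen's inequality gives
\[
|(u)_{Q_l}-(u)_{Q_{l+1}}|^q\le C\ell_l^{\,n-2/5}\cJ_l .
\]
The number $\theta=(n-\frac25)/(q-1)$ lies in $(\frac12,1)$, so
\[
\sum_l\ell_l^\theta\le C\int_0^{3/2}(\eta z^2)^{\theta-1}\dd z\le C\eta^{\theta-1}.
\]
By H\"older's inequality,
\[
\Big(\sum_l|(u)_{Q_l}-(u)_{Q_{l+1}}|\Big)^q\le C\eta^{3/5-n}\cJ(u),
\]
and the same holds for the reflected cubes. The two sequences of means start at $\lambda$ and $-\lambda$. If $u$ had a representative continuous at $0$, they would have the same limit, and \eqref{eq:upper} would give
\[
\lambda^q\le C(\eta)\lambda^2+C\eta^{n-7/5}\lambda^q .
\]
This is false if we choose first $\eta$ small and then $\lambda$ large. Hence (b) fails.
\end{proof}

\end{document}
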